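\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Ancient caloric functions via the maximum principle]{Ancient caloric functions on graphs via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua proved that on a graph of polynomial volume growth, the dimension of the space of ancient caloric functions of growth degree $2k$ is at most $k+1$ times the dimension of the corresponding space of harmonic functions. We give a short, self-contained proof by one application of the maximum principle. The proof also shows that no assumption on the volume is needed.
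\end{abstract}

\maketitle

\section{Introduction}

On a complete Riemannian manifold $M$, let $\cH_k(M)$ consist of the harmonic functions that are $O(R^k)$ on the balls $B_R(p)$ about a fixed point $p$. Let $\cP_k(M)$ consist of the solutions of the heat equation on $M\times(-\infty,0]$ that are $O(R^k)$ on the cylinders $B_R(p)\times[-R^2,0]$. Confirming a conjecture of Yau, Colding and Minicozzi \cite{CM97} showed that $\cH_k(M)$ has finite dimension when the Ricci curvature is nonnegative. Bounds for $\dim\cP_k(M)$ go back to Calle \cite{Cal06} and to Lin and Zhang \cite{LZ19}, who found that these solutions are polynomials in time under the same curvature condition. The parabolic problem was then reduced to the elliptic one.

\begin{thm}[\cite{CM21}]\label{thm:CM}
Every complete manifold $M$ of polynomial volume growth satisfies $\dim\cP_{2k}(M)\le(k+1)\dim\cH_{2k}(M)$ for $k\ge1$.
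\end{thm}

Hua carried this theorem over to graphs, first for the normalized Laplacian \cite{Hua19a} and then for unbounded Laplacians with intrinsic metrics \cite{Hua19b}. Related work on graphs treats the time analyticity of ancient solutions \cite{HHW19}, nonnegative ancient solutions \cite{HY23}, and finite and strip-type graphs \cite{LM24}. Our purpose is to give a simpler proof of the main theorem of \cite{Hua19a}.

We work in the setting of that paper. A weighted graph $G=(V,E,w)$ is a locally finite, simple, undirected graph with a weight $w_{xy}=w_{yx}>0$ on each edge $x\sim y$. Graphs are connected and have at least two vertices; connectedness is tacit in \cite{Hua19a} and explicit in \cite{Hua19b}. The vertex measure and the Laplacian are
\[
\mu_x:=\sum_{y\sim x}w_{xy},\qquad
\Delta f(x):=\sum_{y\sim x}\frac{w_{xy}}{\mu_x}\big(f(y)-f(x)\big).
\]
Fix a vertex $x_0$, write $|x|$ for the combinatorial distance from $x_0$ to $x$, and put
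\[
B_R:=\{x\in V:|x|\le R\},\qquad Q_R:=B_R\times[-R^2,0].
\]
An ancient solution is a function $u:V\times(-\infty,0]\to\R$, differentiable in time, with $\partial_tu=\Delta u$. For $k>0$, let $\cP_k(G)$ be the space of ancient solutions for which there is a constant $C_u$ with
\[
\sup_{Q_R}|u|\le C_u(1+R)^k,\qquad\forall R\ge1.
\]
Its time-independent elements form the space $\cH_k(G)$ of harmonic functions of growth degree at most $k$. Neither space depends on $x_0$.

We prove the following, in which the dimensions may be infinite.

\begin{thm}\label{thm:main}
For every weighted graph $G$ and every real $k>0$,
\[
\dim\cP_{2k}(G)\le(\lfloor k\rfloor+1)\dim\cH_{2k}(G).
\]
\end{thm}

\begin{rem}
\begin{enumerate}
\item This contains \cite[Theorem~1.2]{Hua19a}, which gives the bound $(k+1)\dim\cH_{2k}(G)$ for $k\ge1$ under the additional hypothesis $\mu(B_R)\le C(1+R)^\alpha$.
\item Equality holds on weighted half-lines, of linear as well as of exponential volume growth; see the Appendix.
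\item Our argument uses the boundedness of $\Delta$. It does not recover Theorem~\ref{thm:CM} or the results of \cite{Hua19b} on unbounded Laplacians.
\end{enumerate}
\end{rem}

As in \cite{LZ19,CM21}, the main task is to show that every $u\in\cP_{2k}(G)$ is a polynomial in time. The proofs in \cite{Hua19a,Hua19b} do this by iterating a parabolic Caccioppoli inequality. That inequality rests on two energy estimates, for $\nabla u$ and for $\partial_tu$, each of which requires a cut-off function, summation by parts and the choice of a good time slice. The volume hypothesis is then needed to bound the resulting integrals. On manifolds there is another route, through Gaussian estimates for time derivatives of the heat kernel \cite{LQSZ25}, and it also requires a volume condition.

We argue pointwise instead. On a graph, $(\Delta-\partial_t)(u^2)$ dominates $(\partial_tu)^2$, so $\partial_tu$ can take the place of the gradient in Bernstein's method. Since $\partial_t$ commutes with $\Delta$, no curvature term appears, and a telescoping sum shows that
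\[
\sum_{j=0}^m\frac{(t+T)^j}{j!}\,(\partial_t^ju)^2
\]
is a subsolution for $t\ge-T$. The maximum principle then bounds $\partial_t^mu$ directly in terms of $u(\cdot,-T)$.

The ingredients are classical. Sums of squared derivatives weighted by powers of time appear in Bando's work on the Ricci flow \cite{Ban87} and in the variance expansions of Ledoux \cite{Led95}. Bernstein estimates for the gradient on graphs, under a curvature condition, are in \cite{Ma13}. The inequality in Proposition~\ref{prop:square} is a standard one; see e.g.\ \cite{LY10}. For bounded solutions and $m=1$, our estimate amounts to the well-known bound $\|\Delta e^{T\Delta}\|_{\ell^\infty\to\ell^\infty}\le CT^{-1/2}$, a relative of the zero-two law \cite{OS70}; see \cite{Lek17} for a survey of time regularity. The final dimension count is that of \cite{CM21}, phrased in terms of a nilpotent operator. What we add is the use of the above subsolution in place of the energy method. To our knowledge, the removal of the volume hypothesis is also new.

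Section~\ref{sec:bern} establishes the Bernstein type inequality and the polynomial structure in time, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. The Appendix, which the proof does not use, gives the examples. The letter $C$ stands for constants that may depend on $u$, $k$ and $m$, but never on $T$.

\section{Bernstein type inequality for heat equations}\label{sec:bern}

Set $p_{xy}:=w_{xy}/\mu_x$, so that $\sum_{y\sim x}p_{xy}=1$. If $u$ is an ancient solution, then so is $\partial_tu=\Delta u$, because $\Delta u(x,\cdot)$ is a finite linear combination of the functions $u(y,\cdot)$ with constant coefficients. Moreover, $\sup_{Q_R}|\Delta u|\le2\sup_{Q_{R+1}}|u|$. Hence
\begin{equation}\label{eq:inv}
\partial_t\ \text{maps}\ \cP_{2k}(G)\ \text{into itself}.
\end{equation}

\begin{prop}\label{prop:square}
Every ancient solution $v$ satisfies $(\partial_t-\Delta)(v^2)\le-(\partial_tv)^2$.
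\end{prop}

\begin{proof}
At a vertex $x$ and a fixed time, the Cauchy--Schwarz inequality gives
\[
(\Delta-\partial_t)(v^2)=\Delta(v^2)-2v\Delta v=\sum_{y\sim x}p_{xy}\big(v(y)-v(x)\big)^2\ge(\Delta v)^2=(\partial_tv)^2.\qedhere
\]
\end{proof}

The next estimate replaces the Caccioppoli inequality of \cite{Hua19a}.

\begin{thm}\label{thm:bern}
Let $u\in\cP_{2k}(G)$, $m\in\N$ and $T\ge1$. For all $(x,t)\in V\times[-T,0]$,
\begin{equation}\label{eq:bern}
\frac{(t+T)^m}{m!}\,|\partial_t^mu(x,t)|^2\le e^{2+|x|/T}\sup_{y\in V}e^{-|y|/T}u(y,-T)^2.
\end{equation}
\end{thm}

\begin{proof}
On $V\times[-T,0]$ define
\[
F:=\sum_{j=0}^m\frac{(t+T)^j}{j!}(\partial_t^ju)^2,\qquad\Phi:=e^{(|x|+2t)/T}.
\]
Applying Proposition~\ref{prop:square} to each $\partial_t^ju$, we get
\[
(\partial_t-\Delta)F\le\sum_{j=1}^m\frac{(t+T)^{j-1}}{(j-1)!}(\partial_t^ju)^2-\sum_{j=0}^m\frac{(t+T)^j}{j!}(\partial_t^{j+1}u)^2\le0,
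\]
since the first sum cancels the terms $j<m$ of the second. As $|y|\le|x|+1$ for $y\sim x$, and $T\ge1$, we also have
\[
\Delta\Phi\le(e^{1/T}-1)\Phi<\frac2T\,\Phi=\partial_t\Phi.
\]

By \eqref{eq:inv}, $F$ grows at most polynomially in $|x|$, uniformly for $t\in[-T,0]$. Balls are finite, so the nonnegative function $F/\Phi$ attains its maximum $\lambda$ at some $(y,s)\in V\times[-T,0]$. If $\lambda=0$, then \eqref{eq:bern} is trivial, so let $\lambda>0$. The function $W:=F-\lambda\Phi$ is nonpositive, vanishes at $(y,s)$, and satisfies $(\partial_t-\Delta)W<0$. If $s>-T$, then $\partial_tW(y,s)\ge0\ge\Delta W(y,s)$, a contradiction. Thus $s=-T$, where $F=u^2$, and so
\[
\lambda=e^{2-|y|/T}u(y,-T)^2.
\]
Now \eqref{eq:bern} follows from $F(x,t)\le\lambda\Phi(x,t)\le\lambda e^{|x|/T}$.
\end{proof}

Letting $T$ tend to infinity gives the structure of ancient solutions.

\begin{coro}\label{coro:poly}
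If $u\in\cP_{2k}(G)$, then $\partial_t^{\lfloor k\rfloor+1}u\equiv0$.
\end{coro}

\begin{proof}
For $T\ge1$ we have $(y,-T)\in Q_{T+|y|}$, so $u(y,-T)^2\le C(T+|y|)^{4k}$. Hence the supremum in \eqref{eq:bern} is at most
\[
CT^{4k}\sup_{r\ge0}\,(1+r)^{4k}e^{-r}\le CT^{4k}.
\]
Fix $(x,t)$ and an integer $m>4k$, and let $T\to\infty$ in \eqref{eq:bern}. This gives $\partial_t^mu(x,t)=0$, so $u(x,\cdot)$ is a polynomial. Its degree is at most $\lfloor k\rfloor$, because the growth condition with $R=\sqrt{|t|}$ gives $u(x,t)=O(|t|^k)$ as $t\to-\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By \eqref{eq:inv}, $D:=\partial_t$ is a linear operator on $\cP_{2k}(G)$, and its kernel is $\cH_{2k}(G)$. For each $i\ge0$, the map $D^i:\ker D^{i+1}\to\ker D$ has kernel $\ker D^i$. Therefore
\[
\dim\ker D^{i+1}\le\dim\ker D^i+\dim\cH_{2k}(G).
\]
Here $\ker D^0=\{0\}$, while $\ker D^{\lfloor k\rfloor+1}=\cP_{2k}(G)$ by Corollary~\ref{coro:poly}. Using the inequality for $i=0,\dots,\lfloor k\rfloor$ in turn, we obtain the theorem.\qed

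\section{Appendix: Caloric functions on weighted half-lines}

For $q\ge1$, let $G_q$ have vertices $0,1,2,\dots$ and edges $n\sim n+1$ of weight $q^n$. Its volume growth is linear for $q=1$ and exponential for $q>1$.

\begin{prop}
For all $k>0$, $\dim\cH_{2k}(G_q)=1$ and $\dim\cP_{2k}(G_q)=\lfloor k\rfloor+1$.
\end{prop}

\begin{proof}
On $G_q$, the equation $\Delta f=g$ is equivalent to
\[
q^n\big(f(n+1)-f(n)\big)=\sum_{i=0}^n\mu_i\,g(i),\qquad\forall n\ge0.
\]
So harmonic functions are constant, and the equation is solvable for every $g$. Since $\mu_i\le2q^n$ for $i\le n$, a solution satisfies $|f(n+1)-f(n)|\le2\sum_{i\le n}|g(i)|$. Starting from $f_0\equiv1$, we thus find functions $f_j$ with $\Delta f_j=f_{j-1}$ and $f_j(n)=O(n^{2j})$ as $n\to\infty$. Then
\[
v_j(n,t):=\sum_{i=0}^j\frac{t^i}{i!}\,f_{j-i}(n),\qquad0\le j\le\lfloor k\rfloor,
\]
belong to $\cP_{2k}(G_q)$. They are linearly independent, because $v_j$ has degree exactly $j$ in $t$. The matching upper bound is Theorem~\ref{thm:main}.
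\end{proof}

\end{document}
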